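\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Rt}{\mathcal R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Automorphisms of manifolds with maximal torus action]{Automorphisms of complex manifolds\\ with maximal torus action}
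\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holomorphic automorphism group of every compact complex manifold with a maximal torus action. This covers all complex moment-angle manifolds and all LVM and LVMB manifolds, whether or not the fan is rational or polytopal. The identity component is described by Demazure roots. The group of components splits off and is commensurable with an explicit arithmetic group, which can be infinite. Every automorphism lifts to an algebraic automorphism of a toric variety, and the automorphism groups are Jordan with a constant depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{maximal torus action} on a connected manifold $M$ is an effective action of a compact torus $G$ for which the inequality $\dim G+\dim G_x\leqslant\dim_\R M$ becomes an equality at some point~$x$. Ishida~\cite{Ish} proved that a compact complex manifold with such an action by biholomorphisms is a quotient $V_\Sigma/H$ of a nonsingular toric variety by a subgroup $H\cong\C^\ell$ of its torus. Examples are nonsingular complete toric varieties, compact complex tori, Calabi--Eckmann manifolds, the LVM and LVMB manifolds of~\cite{LV,Mee,Bos}, and the complex moment-angle manifolds of~\cite{PU}. Most of them are not K\"ahler.

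The automorphism group of a complete nonsingular toric variety was described by Demazure~\cite{Dem} in terms of the roots of its fan, and Cox~\cite{Cox} recovered this description from the homogeneous coordinate ring. It is natural to ask for the same description of $\Aut(V_\Sigma/H)$. The case of Hopf surfaces goes back to Namba~\cite{Nam}. Holomorphic vector fields on products of odd-dimensional spheres and on some LVM manifolds were studied in~\cite{LN,Mee}.

The closest earlier work is by Taroyan~\cite{Tar}, who attributes the problem to Panov. He extended Cox's computation to the automorphisms of the Cox construction that are equivariant for a non-algebraic subgroup of the torus. He then applied it to \emph{rational} moment-angle manifolds, which fibre over complete toric varieties. A general manifold $V_\Sigma/H$ has no such fibration, and its automorphism group was not determined there.

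Here we solve the problem for all manifolds with maximal torus action. The answer is a semidirect product
\[
  \Aut(M)=(\wt C/\wt H)\rtimes\Gamma ,
\]
see Theorems~\ref{identity} and~\ref{main}. The group $\wt C$ is connected linear algebraic and is generated by a torus and the subgroups of those Demazure roots that are trivial on~$H$. The subgroup $\wt H$ is central, and $\Gamma$ is an explicit group of integer matrices. Although $M$ is usually not algebraic, all its automorphisms come from algebraic automorphisms of~$V_\Sigma$ (Theorem~\ref{gaga}).

The first step, in Section~\ref{fields}, is to find the holomorphic vector fields directly on~$M$. No lifting to the toric variety is assumed, so rationality plays no role. In Section~\ref{idcomp} we integrate these fields in homogeneous coordinates, following~\cite{Cox,Tar}. In Section~\ref{full} we reach the other components by conjugating maximal compact tori, as Ishida did in his biholomorphic classification~\cite{Ish}.

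Unlike in the toric case, $\Gamma$ can be infinite. In Section~\ref{components} we show that it is controlled by the homomorphisms from the Albanese torus of $M$ to $\Aut^0(M)$, and we decide exactly when it is finite (Theorem~\ref{arith}). We also consider the question whether automorphism groups of compact complex manifolds are Jordan. This is known for surfaces~\cite{PS}, Hopf manifolds~\cite{Sav}, Fujiki's class~$\mathcal C$~\cite{MPZ}, and identity components in general~\cite{Pop}. For our manifolds it holds uniformly in each dimension (Theorem~\ref{jordan}). The last section restates the results in the coordinates of moment-angle and LVMB manifolds and gives examples.

\section{Preliminaries: quotients of toric varieties}

Let $N$ be a lattice of rank $r$, with dual $N^*$, and let $T=N\otimes\C^\times$. The character of $T$ given by $u\in N^*$ is denoted by~$\chi^u$. We normalise $\exp\colon N_\C\to T$ by $\chi^u(\exp w)=e^{\langle u,w\rangle}$, so that $G=\exp(\sqrt{-1}\,N_\R)$ is the maximal compact subgroup of~$T$.

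Let $\Sigma$ be a nonsingular fan in $N_\R$, with primitive ray generators $a_1,\ldots,a_m$ and toric variety $V=V_\Sigma$. The vectors $a_i$ need not span $N_\R$, and $m=0$ is allowed. A complex subspace $\h\subset N_\C$ is \emph{admissible} if
\begin{itemize}
\item[(a)] the map $\re\colon\h\to N_\R$ is injective;
\item[(b)] with $\rr=\re\h$, the projection $N_\R\to N_\R/\rr$ maps the support of $\Sigma$ bijectively onto $N_\R/\rr$.
\end{itemize}
By (b), the image of $\Sigma$ is a complete simplicial fan, possibly irrational, and $a_i\notin\rr$ for all~$i$.

\begin{thm}[{Ishida \cite[\S7]{Ish}}]
If $\h$ is admissible, then $H=\exp\h\cong\h$ acts freely and properly on $V$, and $M=V/H$ is a compact connected complex manifold on which $G$ acts maximally. Every compact connected complex manifold with a maximal torus action by biholomorphisms is equivariantly biholomorphic to a manifold of this form.
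\end{thm}

We fix $M=V/H$ and put $n=\dim_\C M$. By~\cite{BM}, $\Aut(M)$ is a complex Lie group whose Lie algebra is the space $H^0(M,\Theta_M)$ of holomorphic vector fields.

The group $B=T/H$ is a subgroup of $\Aut^0(M)$. We identify it with its open orbit through the image $x_0$ of $1\in T$. The complement of this orbit is the union of connected smooth hypersurfaces $M_1,\ldots,M_m$, the images of the toric divisors of~$V$. Several of them meet exactly when the corresponding $a_i$ generate a cone of~$\Sigma$. By (a) there is an exact sequence
\[
  1\longrightarrow G\longrightarrow B\longrightarrow N_\R/\rr\longrightarrow0,
\]
so every compact subgroup of $B$ lies in~$G$.

Since $\h$ is a complex subspace, an element of $N^*$ vanishes on $\h$ if and only if it vanishes on~$\rr$. We put
\[
  \Lambda=\{u\in N^*\colon u|_\h=0\}.
\]
This is the lattice of characters of $T$ that are trivial on~$H$.

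\begin{lemma}\label{basic}
There are real numbers $c_1,\ldots,c_m>0$ with $\sum c_i\langle u,a_i\rangle=0$ for all $u\in\Lambda$. If $u\in\Lambda$ and $\langle u,a_i\rangle\geqslant0$ for all $i$, then $u=0$. Moreover, $r\leqslant2n$ and $\rk\Lambda\leqslant n$.
\end{lemma}

\begin{proof}
By (b), the vector $-\sum a_i$ is congruent modulo $\rr$ to a nonnegative combination of the~$a_i$. Hence $\sum c_ia_i\in\rr$ for some $c_i\geqslant1$.

If $u\in\Lambda$ is nonnegative on all $a_i$, it therefore vanishes on them. The $a_i$ span $N_\R$ modulo $\rr$, so $u=0$.

Finally, $n=r-\dim_\C\h$ and $\rk\Lambda\leqslant\dim N_\R/\rr=r-2\dim_\C\h$. This gives both inequalities.
\end{proof}

\begin{defn}
A \emph{root} of $(\Sigma,\h)$ is an element $u\in\Lambda$ such that $\langle u,a_i\rangle=-1$ for one index $i=i(u)$, and $\langle u,a_j\rangle\geqslant0$ for all $j\ne i$. The set of roots is denoted by~$\Rt$.

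We write $i\sim j$ if $i=j$, or if some $u\in\Lambda$ takes the value $-1$ on $a_i$, the value $1$ on $a_j$, and the value $0$ on the other ray generators. This is an equivalence relation on $\{1,\ldots,m\}$, and we call its classes \emph{blocks}.
\end{defn}

The set $\Rt$ is finite by Lemma~\ref{basic}. The roots $u$ with $-u\in\Rt$ correspond to the ordered pairs of distinct indices in a common block.

\section{Holomorphic vector fields}\label{fields}

For $w\in N_\C$, let $\partial_w$ be the corresponding fundamental holomorphic vector field on $V$ or on~$M$. On $M$ it depends only on the class of $w$ in $N_\C/\h$, and these fields trivialise the tangent bundle of the open orbit.

\begin{lemma}\label{extend}
Let $u\in\Lambda$ and $w\in N_\C\setminus\h$. The field $\chi^u\partial_w$ on $B$ extends holomorphically over the general point of $M_i$ if and only if either $\langle u,a_i\rangle\geqslant0$, or $\langle u,a_i\rangle=-1$ and $w\in\C a_i+\h$.
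\end{lemma}

\begin{proof}
The chart of $V$ corresponding to the ray of $a_i$ is $\C\times(\C^\times)^{r-1}$. If $x$ is its first coordinate, then $\partial_{a_i}=x\,\partial/\partial x$.

As $a_i\notin\h$, there is a complement $P$ to $\C a_i$ in $N_\C$ that contains~$\h$. The field $\partial/\partial x$ and the fields $\partial_{w'}$, with $w'$ in a basis of $P$, form a frame on the chart. The tangent spaces of the $H$-orbits are spanned by the $\partial_{w'}$ with $w'\in\h$. Hence $\partial/\partial x$ and a basis of $P/\h$ give a frame of the pullback of the tangent bundle of~$M$.

Write $w=ca_i+w'$ with $w'\in P$. Then
\[
  \chi^u\partial_w=c\,x\chi^u\,\frac{\partial}{\partial x}+\chi^u\partial_{w'},
\]
and $\chi^u$ is $x^{\langle u,a_i\rangle}$ times a unit. If $w'\notin\h$, the field is holomorphic exactly when $\langle u,a_i\rangle\geqslant0$. If $w'\in\h$, then $c\ne0$, and the field is holomorphic exactly when $\langle u,a_i\rangle\geqslant-1$.
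\end{proof}

\begin{proposition}\label{lie}
The weight decomposition of the space of holomorphic vector fields under $G$ is
\[
  H^0(M,\Theta_M)=N_\C/\h\ \oplus\ \bigoplus_{u\in\Rt}\C\cdot\chi^u\partial_{a_{i(u)}}.
\]
\end{proposition}

\begin{proof}
The fields on the right extend over the general point of each $M_i$ by Lemma~\ref{extend}. They extend to all of $M$ by Hartogs' theorem.

Conversely, $H^0(M,\Theta_M)$ is a finite-dimensional representation of $G$, so it is spanned by weight vectors. Let $\xi\ne0$ be one of them, and expand it on $B$ in a basis of fundamental fields. The coefficients pull back to holomorphic functions on $T$ that transform under $G$ by one character. They are therefore constant multiples of a single~$\chi^u$. They are also $H$-invariant, so $u\in\Lambda$. Thus $\xi=\chi^u\partial_w$ with $w\notin\h$.

If $u=0$, there is nothing more to prove. Otherwise $\langle u,a_i\rangle<0$ for some $i$, by Lemma~\ref{basic}. For every such $i$, Lemma~\ref{extend} gives $\langle u,a_i\rangle=-1$ and $w\equiv ca_i$ modulo $\h$, with $c\ne0$. Applying $u$, we find $c=-\langle u,w\rangle$, which does not depend on~$i$.

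If $i$ and $j$ are two such indices, it follows that $a_i-a_j\in\h$. Then $\sqrt{-1}\,(a_i-a_j)$ is an element of $\h$ with zero real part, so $i=j$ by~(a). Hence $u$ is a root and $\xi$ is a multiple of $\chi^u\partial_{a_{i(u)}}$.
\end{proof}

\section{The identity component}\label{idcomp}

\subsection{Homogeneous coordinates}

\begin{constr}\label{cox}
Choose $a_{m+1},\ldots,a_{m'}\in N$ so that $a_1,\ldots,a_{m'}$ generate~$N$. The surjection $\Z^{m'}\to N$, $e_j\mapsto a_j$, induces a surjection of tori $\wt T=(\C^\times)^{m'}\to T$. Let $K$ be its kernel and let $\wt H$ be the preimage of~$H$. Put
\[
  X=\C^m\times(\C^\times)^{m'-m},\qquad U=\bigcup_{\sigma\in\Sigma}U_\sigma\subset X,
\]
where $U_\sigma$ is given by $x_j\ne0$ for all $j\leqslant m$ with $a_j\notin\sigma$.

Since $\sigma$ is nonsingular, the map $\Z^{m'}\to N$ has a section sending each generator $a_j$ of $\sigma$ to~$e_j$. It identifies $U_\sigma$ with the product of $K$ and the affine chart of $V$ corresponding to~$\sigma$. Hence $U\to V$ is a principal $K$-bundle, and $U\to M$ is a principal $\wt H$-bundle.

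We call $x_{m+1},\ldots,x_{m'}$ the \emph{ghost variables}. We grade the ring
\[
  R=\C[X]=\C[x_1,\ldots,x_m,x_{m+1}^{\pm1},\ldots,x_{m'}^{\pm1}]
\]
by the characters of~$\wt H$. Two monomials have the same degree if and only if their ratio is $\chi^u=\prod_jx_j^{\langle u,a_j\rangle}$ for some $u\in\Lambda$.
\end{constr}

Give $x_i$ the \emph{weight} $c_i$ from Lemma~\ref{basic} for $i\leqslant m$, and give the ghost variables weight zero. By that lemma, monomials of the same degree have the same weight, and $1$ is the only monomial of $R$ of degree zero. In particular, a monomial of given degree is determined by its exponents at $x_1,\ldots,x_m$. These exponents are bounded in terms of the weight, so the graded pieces of $R$ are finite-dimensional.

We have $i\sim j$ exactly when $x_i$ has the degree of $x_j$ times a monomial in the ghost variables. We can therefore multiply each $x_i$, $i\leqslant m$, by a ghost monomial so that the resulting variables $z_i$ have equal degrees within each block. Put $z_k=x_k$ for $k>m$. Call a monomial \emph{decomposable} if it lies in $\mathfrak m^2$, where $\mathfrak m=(z_1,\ldots,z_m)$.

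\begin{lemma}\label{monomials}
For $k>m$, the only monomial with the degree of $z_k$ is~$z_k$. For $i\leqslant m$, a monomial with the degree of $z_i$ is either a variable $z_j$ with $j\sim i$, or a decomposable monomial in variables of weight less than~$c_i$.
\end{lemma}

\begin{proof}
A monomial with the degree of a ghost variable $z_k$ has weight zero, so it involves only ghost variables. Its ratio with $z_k$ is then a monomial of $R$ of degree zero, and equals~$1$.

A monomial with the degree of $z_i$, $i\leqslant m$, has positive weight $c_i$, so it lies in~$\mathfrak m$. If it is $z_jy$ with $y$ a ghost monomial, then $j\sim i$. In that case $y$ has degree zero, so $y=1$. Otherwise the monomial has at least two factors of positive weight, and each has weight less than~$c_i$.
\end{proof}

\subsection{Graded automorphisms}

Let $\wt C$ be the group of algebraic automorphisms of $X$ that commute with $\wt H$, that is, preserve the grading of~$R$. It contains the group
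\[
  S=\prod_{I\text{ a block}}\GL_{|I|}(\C)\times(\C^\times)^{m'-m},
\]
which acts linearly on the variables~$z_j$. The diagonal torus of $S$ is~$\wt T$. The next statement is due to Cox~\cite[\S4]{Cox} for complete toric varieties, and to Taroyan~\cite{Tar} for non-algebraic subgroups of the torus. We include a proof in the form we need.

\begin{proposition}\label{graded}
The group $\wt C$ is a connected linear algebraic group, and $\wt C=C_u\rtimes S$ with $C_u$ unipotent. It is generated by $\wt T$ and the \emph{root subgroups}
\begin{equation}\label{rootsub}
  x_i\mapsto x_i+t\,x_i\chi^u,\qquad x_j\mapsto x_j\quad(j\ne i),
\end{equation}
where $u\in\Rt$, $i=i(u)$ and $t\in\C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{monomials}, the graded endomorphisms of $R$ are the substitutions
\[
  z_k\mapsto t_kz_k\quad(k>m),\qquad z_i\mapsto\sum_{j\sim i}g_{ij}z_j+p_i\quad(i\leqslant m).
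\]
Here $t_k\ne0$, and $p_i$ is any combination of decomposable monomials of the degree of~$z_i$.

For an automorphism, the action on $\mathfrak m/\mathfrak m^2$ shows that the matrix $(g_{ij})$ is invertible. Conversely, if $(g_{ij})$ is invertible, induction on the weight shows that every $z_i$ is in the image. The substitution is then surjective on each finite-dimensional graded piece, hence bijective.

So $\wt C$ is a nonempty Zariski open subset of an affine space. It acts faithfully and algebraically on the sum of the graded pieces that contain the variables, and it is therefore a connected linear algebraic group. Discarding the $p_i$ defines a retraction $\wt C\to S$. An element of its kernel $C_u$ acts trivially on each $\mathfrak m^k/\mathfrak m^{k+1}$, and hence unipotently on the graded pieces.

The Lie algebra of $\wt C$ is spanned by that of $\wt T$ and the fields $\mu\,\partial/\partial z_i$, where $i\leqslant m$ and $\mu\ne z_i$ is a monomial of the degree of~$z_i$. We have $\mu=z_i\chi^u$ with $0\ne u\in\Lambda$, $\langle u,a_i\rangle\geqslant-1$, and $\langle u,a_j\rangle\geqslant0$ for the other $j\leqslant m$. By Lemma~\ref{basic}, $u$ is a root with $i(u)=i$. Every root arises in this way.

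The corresponding field is $x_i\chi^u\,\partial/\partial x_i$. Its coefficient does not involve $x_i$, so its flow is~\eqref{rootsub}. Since $\wt C$ is connected, these flows and $\wt T$ generate it.
\end{proof}

\begin{thm}\label{identity}
The group $\wt C$ preserves $U$, and its action on $M=U/\wt H$ gives an isomorphism
\[
  \Aut^0(M)\cong\wt C/\wt H=C_u\rtimes(S/\wt H).
\]
We have $\dim\Aut^0(M)=n+|\Rt|$, and $\dim C_u$ is the number of roots $u$ with $-u\notin\Rt$.
\end{thm}

\begin{proof}
For a root $u$ with $i=i(u)$, the field $x_i\chi^u\,\partial/\partial x_i$ is $\wt H$-invariant. An invariant vector field on a principal bundle over a compact manifold is complete. Applying this to $U\to M$, we see that the flow~\eqref{rootsub} preserves~$U$. By Proposition~\ref{graded}, so does~$\wt C$.

We obtain a homomorphism $\wt C\to\Aut^0(M)$. It sends the field above to $\chi^u\partial_{a_i}$, so its differential is surjective by Proposition~\ref{lie}. Hence the homomorphism is surjective.

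Let $\varphi\in\wt C$ act trivially on~$M$. Then $\varphi$ preserves each hypersurface $U\cap\{z_i=0\}$, $i\leqslant m$. The element $\varphi^*z_i$ is prime in $R$ and vanishes on this hypersurface, so it is a unit times~$z_i$. By Lemma~\ref{monomials} the unit is a constant. Thus $\varphi\in\wt T$, and $\varphi\in\wt H$ because it fixes~$x_0$.

The dimensions are read off from the bases of the Lie algebras found above.
\end{proof}

\section{The full automorphism group}\label{full}

\subsection{The normaliser of the compact torus}

Put
\[
  \Aut(\Sigma,\h)=\{\alpha\in\GL(N)\colon\alpha(\Sigma)=\Sigma,\ \alpha(\h)=\h\}.
\]
An element $\alpha$ of this group defines a toric automorphism of $V$ that normalises~$H$. It therefore defines an automorphism of $M$ fixing $x_0$, and conjugation by this automorphism acts on $G$ by~$\alpha$. We may thus regard $\Aut(\Sigma,\h)$ as a subgroup of $\Aut(M)$. The following lemma is a case of Ishida's equivalence of categories~\cite[\S8]{Ish}.

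\begin{lemma}\label{normaliser}
The normaliser of $G$ in $\Aut(M)$ is $B\rtimes\Aut(\Sigma,\h)$.
\end{lemma}

\begin{proof}
Let $f$ normalise $G$ and act on it by $\alpha\in\GL(N)$. Then $f_*\partial_w=\partial_{\alpha w}$ for $w\in\sqrt{-1}\,N_\R$, and hence for all $w\in N_\C$. It follows that $\alpha(\h)=\h$ and $f(bx)=\alpha(b)f(x)$ for $b\in B$. In particular, $f$ preserves the open orbit and permutes the hypersurfaces~$M_i$.

View $a_i$ as a one-parameter subgroup of~$T$. An element $g\in G$ fixes a general point of $M_i$ if and only if $g=\exp(w)\,a_i(s)$ for some $w\in\h$ and $s\in\C^\times$. Taking absolute values gives $\re w+\log|s|\,a_i=0$. As $a_i\notin\rr$, this forces $|s|=1$ and $w=0$. So the stabiliser of such a point in $G$ is the circle $a_i(S^1)$, and this circle acts on the normal line with weight one.

Therefore $f(M_i)=M_j$ implies $\alpha a_i=a_j$. Since $f$ preserves the intersection pattern of the $M_i$, we get $\alpha(\Sigma)=\Sigma$. After composing with an element of $B$ we may assume that $f(x_0)=x_0$. Then $f$ coincides with $\alpha$ on the open orbit, and hence on~$M$.
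\end{proof}

\subsection{The splitting}

Let $W$ be the product of the symmetric groups of the blocks, embedded in $S$ as permutations of the variables~$z_i$. These permutations normalise the maximal compact subgroup of $\wt T$ and fix the point $(1,\ldots,1)$. By Lemma~\ref{normaliser} they act on $M$ as elements of $\Aut(\Sigma,\h)$, permuting the $a_i$ accordingly. We identify $W$ with its image.

Every element of $\Aut(\Sigma,\h)$ preserves~$\Lambda$. It therefore permutes $\{1,\ldots,m\}$ and takes blocks to blocks. Let
\[
  \Gamma\subset\Aut(\Sigma,\h)
\]
be the subgroup of elements whose permutation is increasing on every block. Each element of $\Aut(\Sigma,\h)$ is uniquely the product of an element of $W$ and an element of~$\Gamma$.

\begin{thm}\label{main}
For every compact complex manifold $M=V_\Sigma/H$ with a maximal torus action,
\[
  \Aut(M)=(\wt C/\wt H)\rtimes\Gamma,\qquad
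  \Aut(M)/\Aut^0(M)\cong\Gamma\cong\Aut(\Sigma,\h)/W.
\]
\end{thm}

\begin{proof}
A compact torus in $\Aut^0(M)$ containing $G$ has its Lie algebra in the zero weight space of Proposition~\ref{lie}. It thus lies in $B$, and so equals~$G$. Hence $G$ is a maximal compact torus of $\Aut^0(M)$.

In a connected Lie group all maximal compact tori are conjugate. This follows from the Cartan--Malcev--Iwasawa theorem and the conjugacy of maximal tori in compact connected groups. Given $f\in\Aut(M)$, we can therefore find $g\in\Aut^0(M)$ with $gfG(gf)^{-1}=G$. By Lemma~\ref{normaliser},
\[
  \Aut(M)=\Aut^0(M)\cdot\Aut(\Sigma,\h).
\]

It remains to show that $\Aut^0(M)\cap\Aut(\Sigma,\h)=W$. We know that $W$ lies in the intersection. Let $\alpha$ be any element of the intersection, and lift it to $\varphi\in\wt C$ by Theorem~\ref{identity}. As $\alpha$ permutes the $M_i$, each prime element $\varphi^*z_i$, $i\leqslant m$, is a unit times some $z_j$ with $j\leqslant m$. By Lemma~\ref{monomials}, the unit is a constant and $j\sim i$. Thus $\varphi\in\wt T\cdot W$ and $\alpha\in B\cdot W$. Both $\alpha$ and $W$ fix $x_0$, and $B$ acts freely on the orbit of~$x_0$. Hence $\alpha\in W$.
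\end{proof}

\subsection{Algebraicity}

\begin{thm}\label{gaga}
Let $\mathcal N$ be the normaliser of $H$ in the group of all biholomorphisms of~$V$. Then $\Aut(M)=\mathcal N/H$, and every element of $\mathcal N$ is algebraic.
\end{thm}

\begin{proof}
The groups $\wt C$ and $\Gamma$ act on $V=U/K$ by algebraic automorphisms normalising~$H$. By Theorem~\ref{main}, the algebraic elements of $\mathcal N$ already map onto $\Aut(M)$. It is therefore enough to show that an element $f\in\mathcal N$ inducing the identity on $M$ belongs to~$H$.

Since $V\to M$ is a principal $H$-bundle, we have $f(x)=\exp(c(x))\,x$ for a holomorphic map $c\colon V\to\h$. Define $\beta\colon\h\to\h$ by $f\exp(w)f^{-1}=\exp\beta(w)$. Then
\[
  c(\exp(w)\,x)-c(x)=\beta(w)-w\qquad(w\in\h,\ x\in V).
\]
The average of $c$ over $G$ satisfies the same identity. It is a $G$-invariant holomorphic map on $V$, so it is constant, and $\beta(w)=w$. Then $c$ is $H$-invariant and descends to the compact manifold~$M$. Hence $c$ is constant and $f\in H$.
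\end{proof}

\section{The group of components and finite subgroups}\label{components}

\subsection{Arithmetic structure}

Consider the ring, possibly without identity,
\[
  E=\{A\in\End(N)\colon Aa_1=\cdots=Aa_m=0,\ A(\h)\subset\h\}.
\]
The kernel of the action of $\Gamma$ on $\{1,\ldots,m\}$ is the finite index subgroup
\[
  \Gamma_1=\GL(N)\cap(1+E).
\]

The ring $E$ has an intrinsic meaning. Let $\alb\colon M\to\Alb(M)$ be the Albanese map, the universal holomorphic map to a compact complex torus, normalised by $\alb(x_0)=0$.

\begin{proposition}\label{albanese}
There is an additive bijection $A\mapsto\psi_A$ from $E$ to the group $\Hom(\Alb(M),\Aut^0(M))$ of holomorphic homomorphisms. An element $1+A\in\Gamma_1$ acts on $M$ by
\[
  x\mapsto\psi_A(\alb(x))\cdot x.
\]
\end{proposition}

\begin{proof}
An element $A\in E$ sends every cone of $\Sigma$ to zero. It thus defines a toric morphism $V\to T$ with image $A(T)$. As $A(H)\subset H$, this morphism descends to a holomorphic map $M\to B$ that extends the endomorphism $A$ of~$B$. Its image $A(B)$ is a compact connected complex subgroup of $B$, that is, a compact complex torus. Hence the map equals $\psi_A\circ\alb$ for a unique homomorphism $\psi_A\colon\Alb(M)\to B$. The formula for $1+A$ holds on the open orbit, and so everywhere.

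Conversely, let $\psi\colon\Alb(M)\to\Aut^0(M)$ be a holomorphic homomorphism. The adjoint representation is constant on its image, by compactness, so the image is central. As $G$ is a maximal compact torus, the image lies in $G\subset B$.

The connected group $B$ acts on $\Alb(M)$ by translations, so $\alb|_B$ is a homomorphism. It is trivial on each $a_i(\C^\times)$, because this subgroup has fixed points in~$M$. The endomorphism $\psi\circ\alb|_B$ of $B$ preserves $G$ and acts on it by some $A\in\End(N)$ with $Aa_i=0$ for all~$i$. Its differential on $N_\C/\h$ is complex linear and agrees with $A$ on $\sqrt{-1}\,N_\R$. Hence $A(\h)\subset\h$, and $A\in E$.

The two constructions are mutually inverse, since $B$ is dense in $M$ and $\alb(M)$ generates $\Alb(M)$.
\end{proof}

\begin{thm}\label{arith}
The group $\Aut(M)/\Aut^0(M)$ is finitely presented, and its finite index subgroup $\Gamma_1$ is arithmetic. It is finite if and only if $E\otimes\Q$ is a (possibly empty) product of copies of $\Q$, imaginary quadratic fields and definite quaternion algebras over~$\Q$. In particular, it is finite when $b_1(M)\leqslant1$.
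\end{thm}

\begin{proof}
The invertible elements of $1+E\otimes\C$ form an algebraic subgroup of $\GL(N_\C)$ defined over~$\Q$. As $E$ is saturated in $\End(N)$, the group of its integer points is~$\Gamma_1$. So $\Gamma_1$ is arithmetic, and hence finitely presented~\cite[Chapter~4]{PR}. The same is then true of the presentation of its finite extension~$\Gamma$.

Suppose that $E\otimes\Q$ has nonzero radical. Then there is $A\in E$ with $A\ne0$ and $A^2=0$, and the elements $1+kA$, $k\in\Z$, form an infinite subgroup of~$\Gamma_1$.

Otherwise $E\otimes\Q$ is zero, or semisimple with an identity~$e$. In the latter case the map $1+A\mapsto e+A$ identifies $\Gamma_1$ with a group commensurable with the unit group of an order in $E\otimes\Q$. Such a unit group is finite exactly when every simple factor of the algebra becomes a division algebra over~$\R$; see~\cite{Kle}. These factors are the algebras listed in the statement.

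If $b_1(M)\leqslant1$, then $\Alb(M)=0$, and $E=0$ by Proposition~\ref{albanese}.
\end{proof}

\subsection{The Jordan property}

\begin{thm}\label{jordan}
For every $n$ there is a constant $J(n)$ with the following property. If $M$ is an $n$-dimensional compact connected complex manifold with a maximal holomorphic torus action, then every finite subgroup of $\Aut(M)$ has an abelian subgroup of index at most~$J(n)$.
\end{thm}

\begin{proof}
By Minkowski's theorem, the orders of finite subgroups of $\GL_{2n}(\Z)$ are at most some~$\mu(n)$. By Jordan's theorem, every finite subgroup of $\GL_{2n}(\C)$ has an abelian subgroup of index at most some~$j(n)$. We show that $J(n)=\mu(n)j(n)$ works.

Let $F\subset\Aut(M)$ be finite. We have $\Gamma\subset\GL(N)$ and $r\leqslant2n$, so $F_0=F\cap\Aut^0(M)$ has index at most $\mu(n)$ in~$F$. The group $C_u$ is torsion-free, so $F_0$ embeds in $S/\wt H$. Let $\wt F\subset S$ be the preimage of~$F_0$.

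Put $S'=\prod_I\SL_{|I|}(\C)$, and let $Z\supset\wt H$ be the centre of $S$, so that $S=S'Z$. The roots joining one fixed element of each block to the other elements of that block are linearly independent. Hence $\sum_I(|I|-1)\leqslant\rk\Lambda\leqslant n$, and $S'$ embeds in $\GL_{2n}(\C)$.

The group $F_1=S'\cap\wt FZ$ is finite, because $\wt FZ/Z$ and $S'\cap Z$ are finite. It satisfies $F_1Z=\wt FZ$. Choose an abelian subgroup $D\subset F_1$ of index at most~$j(n)$. Then $\wt F\cap DZ$ is abelian, contains $\wt H$, and has index at most $j(n)$ in~$\wt F$. Its image in $F_0$ is the required subgroup.
\end{proof}

\section{Moment-angle manifolds and LVMB manifolds}

A complex moment-angle manifold is the case $N=\Z^{m'}$, with $a_1,\ldots,a_{m'}$ the standard basis. Then $V=U$, the fan $\Sigma$ is given by a simplicial complex $\mathcal K$ with vertices $1,\ldots,m$, and the indices $j>m$ are ghost vertices. The group $H$ is the isomorphic image of $\C^\ell$ under
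\[
  t\mapsto\bigl(e^{\langle\lambda_1,t\rangle},\ldots,e^{\langle\lambda_{m'},t\rangle}\bigr)
\]
for some vectors $\lambda_j\in\C^\ell$. The roots are the \emph{resonances}
\begin{equation}\label{res}
  \lambda_i=\sum_{j\ne i}k_j\lambda_j,\qquad i\leqslant m,\quad k_j\in\Z,\quad k_j\geqslant0\ \text{ for }j\leqslant m.
\end{equation}
The root subgroup of a resonance is $x_i\mapsto x_i+t\prod_{j\ne i}x_j^{k_j}$.

If there are no ghost vertices, then $\Gamma$ is finite. It is the group of automorphisms of $\mathcal K$ that permute the $\lambda_j$ by a linear transformation of $\C^\ell$, taken modulo the permutations of equal vectors~$\lambda_j$.

For an LVMB manifold, $V$ is an open toric subvariety of a projective space, and the $\lambda_j$ are indexed by homogeneous coordinates. The roots are the resonances~\eqref{res} that also satisfy $\sum k_j=1$, with the indispensable points in the role of ghost vertices. In both cases, if there are no resonances, then $\Aut(M)=B\rtimes\Aut(\Sigma,\h)$.

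\begin{example}[an irrational fan]
Let $V=(\C^2\setminus0)\times(\C^3\setminus0)$ and
\[
  (\lambda_1,\ldots,\lambda_5)=(1,\,2,\,\sqrt{-1},\,\sqrt{-1},\,\sqrt{-2}).
\]
Then $M$ is diffeomorphic to $S^3\times S^5$. The subspace $\rr$ is spanned by $(1,2,0,0,0)$ and $(0,0,1,1,\sqrt2)$, so it is irrational. There are three resonances, namely $\lambda_2=2\lambda_1$, $\lambda_3=\lambda_4$ and $\lambda_4=\lambda_3$. The only nontrivial element of $\Aut(\Sigma,\h)$ is the transposition $(3\,4)\in W$. Hence
\[
  \Aut(M)=\bigl((\C\rtimes(\C^\times)^2)\times\GL_2(\C)\times\C^\times\bigr)/H
\]
is connected of dimension~$7$.
\end{example}

\begin{example}[Calabi--Eckmann manifolds]\label{ce}
Let $V=(\C^p\setminus0)\times(\C^q\setminus0)$ with $p,q\geqslant2$. Let the $\lambda_j$ equal $1$ on the first factor and $\tau\notin\R$ on the second. Then
\[
  \Aut(M)=\bigl(\GL_p(\C)\times\GL_q(\C)\bigr)/H.
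\]
For $p=q$, interchanging the two factors normalises the Zariski closure of~$H$. It does not normalise $H$ itself, as this would require $\tau^2=1$. So even for a rational fan the group of components depends on $\h$, and not only on~$\rr$.
\end{example}

\begin{example}[infinitely many components]
Let $M$ be as in Example~\ref{ce}. The centre of $\Aut(M)$ is the elliptic curve $Z=(\C^\times)^2/H$. For another elliptic curve $Z'$, the product $M\times Z'$ is a complex moment-angle manifold with two ghost vertices, and its Albanese torus is~$Z'$. By Proposition~\ref{albanese},
\[
  E=\Hom(Z',Z)\oplus\End(Z').
\]
If $Z'$ is not isogenous to $Z$, then $\Gamma_1$ is the finite group of automorphisms of $Z'$ fixing the origin. If $Z'$ is isogenous to $Z$, then the automorphisms
\[
  (x,z)\mapsto(\psi(z)\cdot x,\,z),\qquad\psi\in\Hom(Z',Z),
\]
lie in infinitely many distinct components. Thus the finite and the infinite case both occur for dense sets of parameters in a single family of non-K\"ahler complex structures.
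\end{example}

\end{document}
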